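\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\begin{document}
\title{Cubic scrolls and effective cones of varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper has two aims. The first is to prove Voisin's bigness conjecture for all coniveau $2$ complete intersections whose variety of lines is not of general type. The second is to decide exactly when a product of nef divisor classes lies in the interior of the cone of effective cycles.

We work over $\mathbb{C}$. For $Y$ smooth and projective, let $Alg^{2c}(Y)\subset H^{2c}(Y,\mathbb{R})$ be the span of the classes of codimension $c$ subvarieties. A class $\alpha\in Alg^{2c}(Y)$ is {\it effective} if it is a nonnegative combination of such classes. It is {\it pseudo-effective} if it is a limit of effective classes, and {\it big} if it is interior to the effective cone. For $h$ ample, $h^c$ is big. Hence $\alpha$ is big if and only if $\alpha-\epsilon h^c$ is pseudo-effective for some $\epsilon>0$ (see \cite{voisin}, lemma 2.2).

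Let $X\subset\mathbb{P}^n$ be a generic complete intersection of multidegree $2\leq d_1\leq\ldots\leq d_r$, and set
$$k=n-\sum_id_i,\qquad \kappa=\sum_i\frac{d_i(d_i+1)}{2}-n-1.$$
We assume throughout that $k\geq2$. The variety of lines $F$ of $X$ is smooth of dimension $n-r-2+k$. It carries the rank $2$ bundle $\mathcal{E}$ of linear forms on the lines, with Chern classes $l=c_1(\mathcal{E})$ and $c_2=c_2(\mathcal{E})$. Its canonical class is $\kappa l$. The lines contained in a further generic hypersurface $G=0$ of degree $k-1$ form a subvariety $F_G\subset F$ of class $c_k(S^{k-1}\mathcal{E})$.

When $k\geq d_r$, the Hodge structure on $H^{n-r}(X,\mathbb{Q})_{prim}$ has coniveau at least $2$. The generalized Hodge conjecture \cite{grothendieck} then predicts that it is supported in codimension $2$. Voisin proved (\cite{voisin}, theorem 3.1) that this prediction follows from the next statement.

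\begin{conj}\label{conjF} (Voisin) If $k\geq d_r$, the class $[F_G]=c_k(S^{k-1}\mathcal{E})$ is big on $F$.
\end{conj}

She proved conjecture \ref{conjF} (\cite{voisin}, theorem 2.9) in the range
\begin{equation}\label{planes}
\kappa\leq k-3,
\end{equation}
by computing the class of the family of lines which lie in a plane of $X$. Inequality (\ref{planes}) says exactly that this family has expected dimension at least $\dim F_G$. For hypersurfaces it is also the range reached by the study of Chow groups (see \cite{evl}, \cite{otw}, \cite{hi}). We are not aware of any earlier case of conjecture \ref{conjF} outside (\ref{planes}). Our first result gives one.

\begin{theo}\label{three} Let $X\subset\mathbb{P}^8$ be a generic intersection of three quadrics, so that $F$ is a fivefold with trivial canonical bundle. The rulings of the cubic scrolls contained in $X$ give an effective cycle of codimension $2$ on $F$, of class
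$$-256\,l^2+b\,c_2$$
for some $b>0$. In particular $[F_G]=c_2$ is big.
\end{theo}

Here $X$ contains only finitely many planes. The lines in them form surfaces, whereas $F_G$ is a threefold. Together with the range (\ref{planes}), theorem \ref{three} gives:

\begin{theo}\label{main} Conjecture \ref{conjF} holds whenever $\kappa\leq0$, that is, whenever $F$ is not of general type. For these multidegrees, $c_k(S^{k-1}\mathcal{E})$ is big on every variety of lines which is smooth of the expected dimension.
\end{theo}

There are exactly two cases with $k\geq2$ and $\kappa\leq0$ in which (\ref{planes}) fails: the cubic fourfold and the intersection of three quadrics in $\mathbb{P}^8$. The cubic fourfold has coniveau $1$, and its class $c_2$ is not big (\cite{voisin}, proposition 2.4). The two cases have the same $k$ and $\kappa$, and theorem \ref{three} shows that bigness separates them just as the Hodge coniveau does.

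To prove theorem \ref{three}, we let $X$ acquire a node. We show in section \ref{secnode} that the coefficient of $l^k$ in the class of a universally defined cycle is an excess intersection number, supported on the lines through the node. For scrolls, it is given by the degree of a line bundle on the curve of scrolls passing through the node. In section \ref{secscroll} we construct a section of the inverse of this line bundle and count its zeros.

Conjecture \ref{conjF} arose as a case of a more general proposal (\cite{voisin}, conjecture 2.5). It asks that a subvariety have big class if it is {\it very moving}, meaning that its deformations pass through a generic point with a generic tangent space. This is proved in \cite{voisin} for curves, for divisors and on Grassmannians of lines; for curves see also \cite{ottem}. In section \ref{secnef} we treat complete intersections of any dimension. Write $\nu(D)$ for the numerical dimension of a nef class $D$.

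\begin{theo}\label{nef} Let $Y$ be smooth projective of dimension $m$, and let $D_1,\ldots,D_c$ be nef real divisor classes, with $1\leq c\leq m$. The class $D_1\cdots D_c$ is big if and only if
\begin{equation}\label{super}
\nu\Big(\sum_{i\in I}D_i\Big)\geq m-c+|I|\quad\mbox{for all nonempty }I\subset\{1,\ldots,c\}.
\end{equation}
\end{theo}

It follows that a complete intersection has big class if it is very moving when its equations vary (corollary \ref{verymoving}). The proof combines Siu's inequality with a nonvanishing theorem of Hu and Xiao \cite{huxiao}.

These results fall short of the problem which motivates them. We obtain no new case of the generalized Hodge conjecture, since the coniveau statement is already known for intersections of quadrics \cite{otw}. Nor do we settle conjecture \ref{conjF} for hypersurfaces of degree $d\geq5$ in $\mathbb{P}^{2d}$.

\section{A geometric interpretation of the coefficient of $l^k$}\label{secnode}

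In this section we reduce bigness to the sign of one number, and we express this number by means of a nodal complete intersection. As a first application we recover the range (\ref{planes}) in all multidegrees.

Let $V=\mathbb{C}^{n+1}$. We identify a linear subspace of $\mathbb{P}^n$ with the corresponding vector subspace of $V$; thus a line $\Delta$ has rank $2$ and a plane $\Pi$ has rank $3$. Let $\mathbb{G}$ be the Grassmannian of lines and $A=\bigoplus_iS^{d_i}V^*$. For $f=(f_1,\ldots,f_r)\in A$, write $X_f$ for its zero scheme and $F_f$ for the scheme of lines of $X_f$. The universal variety of lines
$$\mathcal{F}=\{(\Delta,f)\in\mathbb{G}\times A,\ f_{\mid\Delta}=0\}$$
is a vector bundle over $\mathbb{G}$. As $k<n$, the monomials $l^{k-2j}c_2^j$ form a basis of $CH^k(\mathcal{F})_{\mathbb{Q}}=CH^k(\mathbb{G})_{\mathbb{Q}}$.

\begin{Defi} For $P\in CH^k(\mathcal{F})_{\mathbb{Q}}$, we denote by $a(P)$ the coefficient of $l^k$ in $P$.
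\end{Defi}

The following is Voisin's criterion (\cite{voisin}, lemma 2.10) in the form we need.

\begin{lemm}\label{criterion} Assume that some effective cycle $P$ of codimension $k$ on $\mathcal{F}$ has $a(P)<0$. Then $c_k(S^{k-1}\mathcal{E})$ is big on every $F_f$ which is smooth of the expected dimension.
\end{lemm}
{\bf Proof.} The cycle $P$ meets a generic fiber of $\mathcal{F}\rightarrow A$ properly. So its class is effective on this fiber, and also on $F_f$, by taking a flat limit along a curve in $A$.

The classes $l$, $c_2$ and $l^2-c_2$ are Schubert classes. By Kleiman's transversality theorem, all their products are effective on $F_f$. In particular $c_2l^{k-2}-c_2^jl^{k-2j}$ is effective for $1\leq j\leq k/2$. It follows that $bc_2l^{k-2}+a(P)l^k$ is effective for large $b$, so that $c_2l^{k-2}$ is big.

Let $x,y$ be the Chern roots of $\mathcal{E}$. Then $c_k(S^{k-1}\mathcal{E})=\prod_{i+j=k-1}(ix+jy)$, and
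$$(ix+jy)(jx+iy)=ij\,l^2+(i-j)^2c_2.$$
Thus $c_k(S^{k-1}\mathcal{E})$ is a polynomial in $l$ and $c_2$ with nonnegative coefficients, and the coefficient of $c_2l^{k-2}$ is positive. It is therefore big.
\cqfd

Fix a point $o\in\mathbb{P}^n$ and a vector spanning it. Let $A_o\subset A$ be the subspace defined by
$$f_1(o)=\ldots=f_r(o)=0,\qquad d_of_1=0.$$
Let $\mathbb{G}_o\cong\mathbb{P}^{n-1}$ be the variety of lines through $o$. For $f\in A_o$, let $Z=\mathbb{G}_o\cap F_f$, the intersection being scheme-theoretic. It is defined by the homogeneous parts $f_{i,j}$ of the Taylor expansions of the $f_i$ at $o$, where $1\leq j\leq d_i$ and $(i,j)\neq(1,1)$. For generic $f$, it is thus a generic complete intersection of dimension $k$. We view it as the smooth projective subvariety $Z\times\{f\}$ of $\mathcal{F}$.

On $\mathbb{G}_o$ the bundle $\mathcal{E}$ has a trivial quotient, so $c_2=0$ and $l$ is the hyperplane class. Hence
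\begin{equation}\label{test}
P\cdot Z=a(P)\deg Z.
\end{equation}

The cycles to which we will apply (\ref{test}) are obtained as follows. Let $N$ be a connected projective variety with a smooth morphism $N\rightarrow\mathbb{G}$, $z\mapsto\Delta_z$. Let $\mathcal{W}\subset N\times A$ be a vector subbundle such that the elements of $\mathcal{W}_z$ vanish on $\Delta_z$. We get a proper morphism $\phi:\mathcal{W}\rightarrow\mathcal{F}$. Let $N_o\subset N$ be the inverse image of $\mathbb{G}_o$. For $z\in N_o$, set
$$T_z=\bigcap_{g\in\mathcal{W}_z}{\rm Ker}\,d_og_1\subset V.$$
This space contains $\Delta_z$. In our applications, $\mathcal{W}_z$ consists of equations of a surface containing $\Delta_z$, and $T_z$ is the embedded tangent space of this surface at $o$. Finally, let
$$\Gamma=\{z\in N_o,\ f\in\mathcal{W}_z\}.$$

\begin{prop}\label{excess} Let $N'\subset N_o$ be an open set on which the rank of $T_z$ is constant. Assume that $\Gamma\subset N'$ for very general $f\in A_o$. Then $\Gamma$ is smooth and projective for such $f$. If $\xi\in CH^*(N)$ and $P=\phi_*(\xi\cap[\mathcal{W}])$ has codimension $k$, then
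$$a(P)\deg Z=\int_\Gamma\xi\cdot c_{top}((T/\Delta)^*).$$
\end{prop}
{\bf Proof.} Let $\mathcal{V}=(A\otimes\mathcal{O}_N)/\mathcal{W}$. The space $A/A_o$ records the values $g_i(o)$ and the differential $d_og_1$. It is an extension of $\mathbb{C}^r$ by $(V/o)^*$. For $z\in N_o$, the image of $\mathcal{W}_z$ in $A/A_o$ is the subspace $(V/T_z)^*$. It follows that on $N'$ the map $A_o\otimes\mathcal{O}\rightarrow\mathcal{V}$ has constant rank. Its image $\mathcal{V}'$ satisfies, in the Grothendieck group of $N'$,
\begin{equation}\label{coker}
\mathcal{V}-\mathcal{V}'=\mathcal{O}^r+(T/o)^*.
\end{equation}
As a scheme, $\phi^{-1}(Z)=\Gamma$ is the zero locus of the section $f$ of $\mathcal{V}'$. This bundle is generated by $A_o$, so the section is transverse. Hence $\Gamma$ is smooth, with $T_\Gamma=T_{N_o}-\mathcal{V}'$. It is projective because it is closed in $N_o$.

Since $T_{\mathcal{W}}=T_N+A\otimes\mathcal{O}-\mathcal{V}$ and $N\rightarrow\mathbb{G}$ is smooth, (\ref{coker}) gives for the normal bundle
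$$\mathcal{N}_{\Gamma/\mathcal{W}}=A\otimes\mathcal{O}+\mathcal{N}_{\mathbb{G}_o/\mathbb{G}}-\mathcal{O}^r-(T/o)^*.$$
The same computation for $N=\mathbb{G}$ and $\mathcal{W}=\mathcal{F}$ gives
$$\mathcal{N}_{Z/\mathcal{F}}=A\otimes\mathcal{O}+\mathcal{N}_{\mathbb{G}_o/\mathbb{G}}-\mathcal{O}^r-(\Delta/o)^*.$$
So the excess bundle $\phi^*\mathcal{N}_{Z/\mathcal{F}}/\mathcal{N}_{\Gamma/\mathcal{W}}$ has the same rank and the same Chern classes as $(T/\Delta)^*$. The result follows from (\ref{test}) and the excess intersection formula (\cite{fulton}, theorems 6.2 and 6.3).
\cqfd

\begin{coro}\label{planecase} (cf.\ \cite{voisin}, theorem 2.9) If $\kappa\leq k-3$, there is an effective cycle $P$ of codimension $k$ on $\mathcal{F}$ with $a(P)<0$.
\end{coro}
{\bf Proof.} Let $N$ be the variety of flags $\Delta\subset\Pi$, with $\Pi$ a plane, and let $\mathcal{W}$ consist of the equations vanishing on $\Pi$. Then $T=\Pi$, and we may take $N'=N_o$. Put
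$$\delta=k-3-\kappa=2n-2-\sum_i\frac{d_i(d_i+3)}{2}\geq0.$$
We have $\dim\mathcal{W}=\dim\mathcal{F}-k+\delta$. Let $\sigma$ be the Pl\"ucker class of $\Pi$. It is base point free, so $P=\phi_*(\sigma^\delta\cap[\mathcal{W}])$ is effective of codimension $k$.

The planes of $X_f$ through $o$ correspond to the lines of $Z$. The variety $\Phi$ of these lines has expected dimension $\delta$. As $Z$ is a generic complete intersection of dimension at least $2$, $\Phi$ is nonempty and smooth of dimension $\delta$ (\cite{dm}, th\'eor\`eme 2.1). Now $\Gamma$ is a $\mathbb{P}^1$-bundle over $\Phi$, and $(\Pi/\Delta)^*$ has degree $-1$ on its fibers. Thus $a(P)\deg Z=-\int_\Phi\sigma^\delta<0$.
\cqfd

\section{On conjecture \ref{conjF} for intersections of three quadrics}\label{secscroll}

In this section $n=8$, $r=3$ and $d_1=d_2=d_3=2$, so that $k=2$ and $\dim F=5$.

A cubic scroll in a $\mathbb{P}^4$ is defined by the minors of a $2\times3$ matrix of linear forms. Its rulings are defined by the linear combinations of the two rows. We compactify the space of scrolls by means of these matrices, as Ellingsrud, Piene and Str{\o}mme \cite{eps} did for twisted cubics.

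Let $U\subset V$ have rank $5$. A matrix $M:\mathbb{C}^3\rightarrow\mathbb{C}^2\otimes U^*$ is {\it stable} if it is injective and if, for every nonzero linear form $t$ on $\mathbb{C}^2$, the row $t\circ M:\mathbb{C}^3\rightarrow U^*$ has rank at least $2$. As $2$ and $3$ are coprime, stable matrices modulo row and column operations have a smooth projective fine moduli space, of dimension $30-12=18$ (see \cite{king}). It is the quotient by the free action of the group of pairs $(g,g')\in GL_3\times GL_2$ with $\det g=\det g'$. Letting $U$ vary, we get a smooth projective variety $K$ of dimension $38$, on which $GL(V)$ acts. It carries bundles $\mathcal{C}$ and $\mathcal{R}$, of ranks $3$ and $2$, and a universal matrix
$$M:\mathcal{C}\rightarrow\mathcal{R}\otimes U^*.$$

The minors define a map $\bigwedge^2\mathcal{C}\otimes(\det\mathcal{R})^{-1}\rightarrow S^2U^*$, which is injective at every point. Indeed, every element of $\bigwedge^2\mathbb{C}^3$ is decomposable. A nonzero element of the kernel would thus give a $2\times2$ submatrix whose determinant vanishes identically. But a linear space of $2\times2$ matrices of rank at most $1$ has a common kernel vector or a common image line, and both contradict stability. We denote the image of this map by $\mathcal{I}\subset S^2U^*$. It is a subbundle of rank $3$.

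Let $N$ be the projective variety of quadruples $(U,M,t,\Delta)$, where $(U,M)\in K$, $t:\mathcal{R}\rightarrow\mathcal{R}_2$ is a rank $1$ quotient, and $\Delta\subset U$ is a line on which the row $t\circ M$ vanishes. For fixed $U$, $t$ and $\Delta$, these are six independent linear conditions on the matrix. So $N$ is smooth and connected, of dimension $38+1+6-6=39$. The map $N\rightarrow\mathbb{G}$ is $GL(V)$-equivariant, hence smooth, and $\dim N_o=32$. Set
$$\mathcal{W}=\{(z,f)\in N\times A,\ {f_i}_{\mid U}\in\mathcal{I}_z\mbox{ for }i=1,2,3\}.$$
This is a subbundle of corank $36$, and its elements vanish on $\Delta$. Thus $\dim\mathcal{W}=\dim A+3$, and
$$P:=\phi_*[\mathcal{W}]$$
is an effective cycle of codimension $2$ on $\mathcal{F}$. Its restriction to a generic $F_f$ is the cycle of theorem \ref{three}. The main result of this section is:

\begin{prop}\label{number} We have $a(P)=-256$.
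\end{prop}

We first deduce the two theorems.

\vspace{0.3cm}

\noindent{\bf Proof of theorems \ref{three} and \ref{main}.} By proposition \ref{number}, a class $-256\,l^2+b\,c_2$ is effective on $F$. Taking degrees shows that $b>0$, and then $c_2$ is big. This is theorem \ref{three}.

Consider now any multidegree with $k\geq d_r$ and $\kappa\leq0$. If $\kappa\leq k-3$, we apply corollary \ref{planecase} and lemma \ref{criterion}. Otherwise $k=2$ and $\kappa=0$. Then all the $d_i$ equal $2$, so $n=2r+2$ and $\kappa=r-3$. Hence $r=3$, and we apply proposition \ref{number} and lemma \ref{criterion}.
\cqfd

\subsection{The curve of scrolls through a node}

From now on, $f\in A_o$ is very general. The quadric $f_1$ is then nondegenerate on $V/o$. The surface $Z$ is a very general intersection of three quadrics in the $\mathbb{P}^5$ defined by $d_of_2=d_of_3=0$. In particular $\deg Z=8$.

\begin{lemm}\label{generic} 1) No curve of $Z$ is contained in a $\mathbb{P}^3$. In particular, no plane of $X_f$ passes through $o$.

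2) $X_f$ contains exactly $1024$ planes.

3) The linear forms $d_of_2$ and $d_of_3$ are independent on each of these planes.
\end{lemm}
{\bf Proof.} 1) By the Noether--Lefschetz theorem \cite{deligne}, ${\rm Pic}\,Z$ is generated by the hyperplane class. So a curve of $Z$ lies in at most one hyperplane of $\mathbb{P}^5$. A plane of $X_f$ through $o$ would give a line of $Z$.

2) The planes of $X_f$ are the zeros of a section of the rank $18$ bundle $(S^2\Pi^*)^{\oplus3}$ on the Grassmannian of planes, which has dimension $18$. This bundle is generated by $A_o$ on the open set where $o\notin\Pi$. By 1), all the zeros lie in this open set, so they are simple and finite in number. Now $c_6(S^2\Pi^*)=8\sigma_{3,2,1}$. By the Littlewood--Richardson rule $\sigma_{3,2,1}^3=2$; this is the dimension of the space of invariants in the third tensor power of the adjoint representation of $SL_3$. So there are $8^3\cdot2=1024$ planes.

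3) If $o\notin\Pi$, the restrictions to $\Pi$ of $f_1,f_2,f_3,d_of_2,d_of_3$ can be prescribed independently for $f\in A_o$. The vanishing of the first three has codimension $18$, and the dependence of the last two has codimension $2$. So the pairs $(\Pi,f)$ violating 3) form a variety of dimension $\dim A_o-2$, which cannot dominate $A_o$.
\cqfd

At a point of $N_o$, the matrix $M(o)$ has rank at most $1$, since $t\circ M(o)=0$. Let $N'\subset N_o$ be the open set where $M(o)$ has rank $1$ and $t\circ M$ has rank $3$.

\begin{lemm}\label{inside} We have $\Gamma\subset N'$.
\end{lemm}
{\bf Proof.} At a point of $\Gamma$, the locus where $M$ has rank at most $1$ is contained in $X_f$. If $t\circ M$ had rank $2$, its zero set would be a plane of $X_f$ containing $o$. If $M(o)$ were zero, the entries of $M$ would be linear forms on $U/o$. Their rank $\leq1$ locus in $\mathbb{P}^3$ has codimension at most $2$, so it would contain a curve, and this curve would lie in $Z$. Both cases are excluded by lemma \ref{generic}, 1).
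\cqfd

At a point of $N'$, we can choose bases in which
$$M=\begin{pmatrix}x&u_1&u_2\\ y&v_1&v_2\end{pmatrix},$$
where $x(o)\neq0$, the five other entries vanish at $o$, and $t\circ M$ is the second row. The forms $y,v_1,v_2$ are independent and define $\Delta$ in $U$. The three minors are
$$xv_1-yu_1,\qquad xv_2-yu_2,\qquad u_1v_2-u_2v_1,$$
and their differentials at $o$ are $x(o)v_1$, $x(o)v_2$ and $0$. The differentials at $o$ of the quadrics containing $U$ cut out $U$. Hence
$$T=\{v_1=v_2=0\}\subset U$$
has rank $3$, and proposition \ref{excess} applies. By (\ref{coker}), $\mathcal{V}'$ has rank $31$, so $\Gamma$ is a smooth projective curve. Moreover, taking the differential at $o$ gives an exact sequence on $N'$
$$0\rightarrow\mathcal{I}_0\rightarrow\mathcal{I}\rightarrow(U/T)^*\rightarrow0,$$
where $\mathcal{I}_0$ is the line bundle spanned by the third minor.

\begin{lemm}\label{linebundle} On $N'$ we have $(T/\Delta)^*\cong\det(U/T)^*\otimes\mathcal{I}_0^{-1}$.
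\end{lemm}
{\bf Proof.} Let $\mathcal{R}_1={\rm Ker}\,t={\rm Im}\,M(o)$ and $\mathcal{C}'={\rm Ker}\,M(o)$, so that $\mathcal{C}/\mathcal{C}'\cong\mathcal{R}_1$. The row $t\circ M$ gives compatible isomorphisms
$$\mathcal{C}\otimes\mathcal{R}_2^{-1}\cong(U/\Delta)^*,\qquad\mathcal{C}'\otimes\mathcal{R}_2^{-1}\cong(U/T)^*.$$
Therefore
$$(T/\Delta)^*\cong\mathcal{R}_1\otimes\mathcal{R}_2^{-1},\qquad\det(U/T)^*\cong\det\mathcal{C}'\otimes\mathcal{R}_2^{-2}.$$
The third minor is the determinant of $M_{\mid\mathcal{C}'}$, so $\mathcal{I}_0\cong\det\mathcal{C}'\otimes\mathcal{R}_1^{-1}\otimes\mathcal{R}_2^{-1}$. The lemma follows.
\cqfd

On $\Gamma$, the equations of $X_f$ give sections of the two line bundles in this formula:
$$s_0={f_1}_{\mid U}\in H^0(\Gamma,\mathcal{I}_0),\qquad s_1=(d_of_2\wedge d_of_3)_{\mid U}\in H^0(\Gamma,\det(U/T)^*).$$

\begin{lemm}\label{sone} The section $s_1$ vanishes nowhere.
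\end{lemm}
{\bf Proof.} The product $s_0s_1$ is the determinant of the map $\mathcal{O}_\Gamma^3\rightarrow\mathcal{I}$ given by the $f_i$. So at a zero of $s_1$, the three quadrics ${f_i}_{\mid U}$ lie in a rank $2$ subspace of $\mathcal{I}_z\cong\bigwedge^2\mathbb{C}^3$. Such a subspace has the form $w\wedge\mathbb{C}^3$ for some $w\neq0$. The $f_i$ therefore vanish wherever the two entries of the column $M(w)$ vanish. Thus $U$ contains a plane of $X_f$. By lemma \ref{generic}, 3), the forms $d_of_2$ and $d_of_3$ are independent on this plane, hence on $U$. This contradicts $s_1=0$.
\cqfd

\begin{lemm}\label{szero} The section $s_0$ has exactly $2048$ zeros, and they are simple.
\end{lemm}
{\bf Proof.} Let $\mathcal{Q}\subset S^2U^*$ be the bundle of quadrics vanishing at $o$. The zero scheme of $s_0$ is the zero scheme in $N'$ of $f$, seen as a section of
$$S^2(U/o)^*\oplus(\mathcal{Q}/\mathcal{I})^{\oplus2}.$$
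This bundle is generated by $A_o$ and has rank $10+22=\dim N'$. So the zero scheme is finite and reduced.

Let $\Sigma$ be the set of pairs $(\Pi,U)$, where $\Pi$ is a plane of $X_f$ and $U$ is a rank $5$ subspace containing $\Pi$ and $o$, on which $f_1$ vanishes. In the nondegenerate quadratic space $V/o$ of rank $8$, an isotropic subspace of rank $3$ lies in exactly two isotropic subspaces of rank $4$. By lemma \ref{generic}, $\Sigma$ thus has $2048$ elements. We will identify $\Sigma$ with the set of zeros of $s_0$. Geometrically, the scroll attached to $(\Pi,U)$ is residual to $\Pi$ in the quartic surface $X_f\cap U$.

Let $(\Pi,U)\in\Sigma$, and let $y_1,y_2$ be equations of $\Pi$ in $U$. On $U$ we can write
$$f_2=y_1p_2-y_2p_1,\qquad f_3=y_1q_2-y_2q_1,$$
with $p_j,q_j$ linear. The matrix
\begin{equation}\label{residual}
M=\begin{pmatrix}y_1&p_1&q_1\\ y_2&p_2&q_2\end{pmatrix}
\end{equation}
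is well defined up to row and column operations. Its first column is nonzero at $o$, and $f_2(o)=f_3(o)=0$. So $M(o)$ has rank $1$, which determines $t$.

We claim that $M$ is stable and that $t\circ M$ has rank $3$. As $f$ varies in $A_o$, the triples $(\Pi,U,f)$ as above, with $o\notin\Pi$, form a vector bundle of corank $10+6+6$ in $A_o$ over an irreducible variety of dimension $16+6$. Its total space is irreducible of dimension $\dim A_o$, so no proper closed subset of it dominates $A_o$. The claim is an open condition on the triple, and it is therefore enough to give one example. We take coordinates $x_0,\ldots,x_4$ on $U$ with $o=(1,0,0,0,0)$, and
$$M=\begin{pmatrix}x_0&x_1&x_2\\ x_2&x_3&x_4\end{pmatrix}.$$
Every nonzero combination of its rows has rank $3$, which proves the claim. The row $t\circ M$ now defines a line $\Delta$ through $o$, and $(U,M,t,\Delta)$ is a point of $\Gamma$ at which $s_0=0$.

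Conversely, consider a zero of $s_0$. By lemma \ref{sone}, the quadrics ${f_2}_{\mid U}$ and ${f_3}_{\mid U}$ are independent. They span $w\wedge\mathbb{C}^3$ for a vector $w$ which is unique up to a scalar. The zero set $\Pi$ of the column $M(w)$ is a linear subspace of $X_f$ of dimension at least $2$. As $X_f$ has finitely many planes, $\Pi$ is a plane. Then $(\Pi,U)\in\Sigma$, and $M$ takes the form (\ref{residual}) in a suitable basis beginning with $w$. The two constructions are inverse to each other.
\cqfd

\noindent{\bf Proof of proposition \ref{number}.} By proposition \ref{excess} and lemmas \ref{inside} to \ref{szero},
$$8\,a(P)=\deg_\Gamma(T/\Delta)^*=\deg_\Gamma\det(U/T)^*-\deg_\Gamma\mathcal{I}_0=0-2048.$$
\cqfd

\begin{rema}{\rm Both constructions of a cycle with $a(P)<0$ use rational curves in $F$: pencils of lines in corollary \ref{planecase}, and rulings of scrolls here. Rational curves of degree $e$ in $F$ move in a family of expected dimension $\dim F-3-e\kappa$. For hypersurfaces of degree $d$ in $\mathbb{P}^{2d}$, $\kappa$ is quadratic in $d$ while $\dim F$ is linear. So one should not expect rational curves to prove conjecture \ref{conjF} in general.}
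\end{rema}

\section{On very moving complete intersections}\label{secnef}

We now prove theorem \ref{nef}. Let $Y$ be smooth projective of dimension $m$, with an ample class $h$. For $D$ nef, $\nu(D)$ is the largest $j$ such that $D^jh^{m-j}>0$. The numerical dimension of a positive combination of nef classes does not depend on the coefficients. We write $D_I=\sum_{i\in I}D_i$. We will use two known results.

\begin{enumerate}
\item\label{siu} (Siu's inequality, \cite{laz}, theorem 2.2.15.) Let $B,C$ be nef rational divisor classes on an irreducible projective variety of dimension $e$. If $B^e>eB^{e-1}C$, then $B-C$ is big.
\item\label{hx} (Hu and Xiao, \cite{huxiao}.) Let $B_1,\ldots,B_m$ be nef classes on $Y$. Then $B_1\cdots B_m>0$ if and only if $\nu(B_J)\geq|J|$ for all $J\subset\{1,\ldots,m\}$.
\end{enumerate}

The use of Siu's inequality to compare classes of higher codimension is not new; see for example \cite{df}.

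\begin{lemm}\label{step} If the nef classes $D_1,\ldots,D_c$ satisfy (\ref{super}), then $(D_1-\epsilon h)D_2\cdots D_c$ is pseudo-effective for some $\epsilon>0$.
\end{lemm}
{\bf Proof.} Put $e=m-c+1$ and $\gamma=D_2\cdots D_c$. Consider the list of $m$ classes formed by $e$ copies of $D_1$ and by $D_2,\ldots,D_c$. A sublist whose set of indices is $I$ has at most $e+|I|-1=m-c+|I|$ terms. So (\ref{super}) and result \ref{hx} give $D_1^e\gamma>0$. Choose a rational $\epsilon>0$ such that
$$D_1^e\gamma>e\,\epsilon\,D_1^{e-1}h\,\gamma.$$
This inequality persists when the $D_i$ are replaced by nearby ample rational classes $D_i'$. A positive multiple of $D_2'\cdots D_c'$ is the class of an irreducible subvariety of dimension $e$. By Siu's inequality, $D_1'-\epsilon h$ is big on this subvariety. Hence $(D_1'-\epsilon h)D_2'\cdots D_c'$ is effective, and we let $D_i'$ tend to $D_i$.
\cqfd

\noindent{\bf Proof of theorem \ref{nef}.} Condition (\ref{super}) remains true if some of the $D_i$ are replaced by $h$. We can thus apply lemma \ref{step} to each factor in turn. We find that $D_1\cdots D_c-\epsilon h^c$ is pseudo-effective for some $\epsilon>0$, so the product is big.

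Conversely, assume that $\nu:=\nu(D_I)<m-c+|I|$ for some nonempty $I$. Let $j=\max(0,\nu-|I|+1)$. Then $j\leq\nu$ and $j\leq m-c$. The class $\beta=D_I^jh^{m-c-j}$ is nonnegative on effective classes of codimension $c$. It is positive on $h^c$, hence on all big classes. On the other hand,
$$\beta\cdot D_1\cdots D_c\leq D_I^{j+|I|}\,h^{m-c-j}\prod_{i\notin I}D_i=0,$$
because $j+|I|>\nu$. So $D_1\cdots D_c$ is not big.
\cqfd

\begin{coro}\label{verymoving} Let $\Lambda_1,\ldots,\Lambda_c$ be linear systems on $Y$, possibly with base points. Let $W$ be the closure of the intersection of generic members of the $\Lambda_i$, taken away from the base loci. Assume that, at a generic point $y\in Y$, a generic codimension $c$ subspace of $T_{Y,y}$ is the tangent space of a transverse intersection of members of the $\Lambda_i$. Then $[W]$ is big.
\end{coro}
{\bf Proof.} Let $\pi:Y'\rightarrow Y$ be a smooth projective birational model on which the moving parts of the $\Lambda_i$ are base point free. Let $D_i$ be their classes. Then $[W]=\pi_*(D_1\cdots D_c)$.

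For $I$ nonempty, the systems $\Lambda_i$ with $i\in I$ define a morphism $\psi_I$ from $Y'$ to a product of projective spaces. Its image has dimension $\nu(D_I)$. At a generic point $y$, the image of the codifferential of $\psi_I$ is thus a subspace $L_I\subset\Omega_{Y,y}$ of rank $\nu(D_I)$. The conormal space of a transverse intersection through $y$ meets $L_I$ in rank at least $|I|$. A generic rank $c$ subspace of $\Omega_{Y,y}$ meets $L_I$ in rank $\max(0,c+\nu(D_I)-m)$. Our assumption therefore gives (\ref{super}).

By theorem \ref{nef}, $D_1\cdots D_c-\epsilon\,\pi^*h^c$ is effective for small $\epsilon>0$. Applying $\pi_*$, we conclude that $[W]-\epsilon h^c$ is effective.
\cqfd

\end{document}
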